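\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{con}[thm]{Conjecture}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\qed}{\hfill$\Box$}

\begin{document}

\title{\bf Gaussian product inequality in normed planes and non-monotonicity of three-dimensional Gaussian product moments}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We prove the Gaussian product inequality (GPI)
$E[\prod_{j}\|X_j\|_j^{\alpha_j}]\ge\prod_{j}E[\|X_j\|_j^{\alpha_j}]$
for any number of centered, jointly Gaussian vectors in arbitrary two-dimensional real normed spaces and any positive exponents. Equality characterizes independence. The inequality follows from a subordination property of planar norms. We also show that, already for three scalar variables, shrinking all correlations by a common factor can increase a product moment. The GPI in general normed spaces of dimension at least three remains open.
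\end{abstract}

\section{Introduction and main results}

Independence is extremal in many inequalities for Gaussian vectors. The best known example is Royen's Gaussian correlation inequality \cite{Royen}. It is a statement about arbitrary norms, and it implies that positive powers of any \emph{two} norms of a centered Gaussian vector are non-negatively correlated.

The Gaussian product inequality (GPI) allows any number of factors, but each factor is a \emph{scalar}. It states that for any centered Gaussian random vector $(X_1,\dots,X_n)$ and $\alpha_1,\dots,\alpha_n>0$,
\begin{equation}\label{scalar}
E\left[\prod_{j=1}^n|X_j|^{\alpha_j}\right]\ge\prod_{j=1}^nE[|X_j|^{\alpha_j}].
\end{equation}
Frenkel \cite{Fr} proved (\ref{scalar}) when all exponents are $2$, and Li and Wei \cite{LW} conjectured the general form. Lan et al.\ \cite{LHS}, Russell and Sun \cite{RS} and Herry et al.\ \cite{HMP} treated $n=3$ with increasingly general even exponents. In 2026, Mart\'inez and Ortega-Moreno \cite{MO1} solved the closely related real polarization problem. Ouimet and Greaves \cite{OG} then proved (\ref{scalar}) in full, and showed that for non-degenerate coordinates equality holds only under independence. Their result was extended in \cite{MO2} to completely monotone functions of the variables $X_j^{-2}$, and Wang \cite{Wang} proved the corresponding inequality for Wishart minors.

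It is now natural to ask for an inequality with any number of factors \emph{and} arbitrary norms. For complex norms of circularly symmetric complex Gaussian vectors, this follows from the correlation inequality of Barthe and Cordero-Erausquin \cite{BC} for plurisubharmonic functions. For real norms and $n\ge3$, the only cases known to us with arbitrary joint covariance are those in which $\|x\|_j^{\alpha_j}$ is a mixture of $\alpha_j$th powers of linear forms, so that (\ref{scalar}) can simply be averaged. We will remove this restriction in dimension two.

\begin{thm}\label{main}
Let $n\in\mathbb{N}$ and $\alpha_1,\dots,\alpha_n>0$, and let $(V_j,\|\cdot\|_j)$, $1\le j\le n$, be real normed spaces of dimension at most two. Let $X_1,\dots,X_n$ be centered and jointly Gaussian, with $X_j$ taking values in $V_j$ and not almost surely zero. Then
\begin{equation}\label{GPI}
E\left[\prod_{j=1}^n\|X_j\|_j^{\alpha_j}\right]\ge\prod_{j=1}^nE[\|X_j\|_j^{\alpha_j}].
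\end{equation}
Equality holds if and only if $X_1,\dots,X_n$ are independent.
\end{thm}

\noindent Nothing is assumed about the covariance within or between the vectors. For example, the $j$th factor may be a power of the larger of two absolute values, or of the range of three Gaussian variables.

When all $\alpha_j\le1$, (\ref{GPI}) can be obtained from (\ref{scalar}), because every normed plane embeds isometrically in $L_\alpha$ for $\alpha\le1$ (cf.\ \cite{Kol}). This reduction fails for $\alpha>1$. A mixture of functions $|\langle v,x\rangle|^\alpha$ is then continuously differentiable, whereas the $\alpha$th power of a norm whose unit ball has a corner is not.

We derive (\ref{GPI}) from a more general criterion. Identify $\R^2$ with $\mathbb{C}$, and let $\D$ and $\T$ be the open unit disc and the unit circle. Let $f:\R^2\to[0,\infty)$ be continuous, even, positively homogeneous of degree $\alpha>0$, and not identically zero. Define
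$$
\bar f=\frac1\pi\int_0^\pi f(e^{i\theta})\,d\theta,\qquad
F_f(w)=\frac{1}{\pi\bar f}\int_0^\pi\frac{e^{2i\theta}+w}{e^{2i\theta}-w}\,f(e^{i\theta})\,d\theta,\quad w\in\D.
$$
Write $K_\alpha$ for the function $F_f$ obtained from $f(z)=|{\rm Re}\,z|^\alpha$, and put $\Omega_\alpha=K_\alpha(\D)$. We call $f$ \emph{$\alpha$-subordinate} if $F_f(\D)\subset\Omega_\alpha$.

\begin{thm}\label{crit}
Let $X_0,G_1,\dots,G_n$ be centered and jointly Gaussian, where $X_0$ takes values in $\R^{d}$ and each $G_j$ is a standard Gaussian vector in $\R^2$. If $f_j$ is $\alpha_j$-subordinate for $1\le j\le n$, then for any convex function $\varphi:\R^d\to\R$,
\begin{equation}\label{SGPI}
E\left[e^{\varphi(X_0)}\prod_{j=1}^nf_j(G_j)\right]\ge E[e^{\varphi(X_0)}]\prod_{j=1}^nE[f_j(G_j)].
\end{equation}
\end{thm}

\noindent The starting point of the proof is the change of variables of \cite{OG} and \cite{MO2}. The new step is to represent the power of a planar norm as a limit of mixtures of functions that are, in general, neither convex nor powers of linear forms. Such a representation exists because $\Omega_\alpha$ is convex and the unit circle of a norm can be compared with its chords.

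Royen's proof shows that a probability is monotone along a linear interpolation of covariance matrices. One might hope to treat (\ref{GPI}) in the same way. Our last result shows that the natural interpolation is not monotone, even for three scalar variables with even exponents.

\begin{thm}\label{mono}
There exist $m_1,m_2,m_3\in\mathbb{N}$, a positive definite $3\times3$ correlation matrix $R$ and $s\in(0,1)$ such that, for $X\sim N(0,R)$ and $Y\sim N(0,sR+(1-s)I)$,
$$
E[Y_1^{2m_1}Y_2^{2m_2}Y_3^{2m_3}]>E[X_1^{2m_1}X_2^{2m_2}X_3^{2m_3}].
$$
\end{thm}

Our aim was to establish (\ref{GPI}) in all real normed spaces. We have not achieved this, and the general statement is left as Conjecture \ref{conj}.

In Section \ref{sec2}, we describe the domain $\Omega_\alpha$ and prove Theorem \ref{crit}. In Section \ref{sec3}, we show that powers of planar norms are subordinate and deduce Theorem \ref{main}. Section \ref{sec4} contains the proof of Theorem \ref{mono}. Section \ref{sec5} discusses extensions and the necessity of the hypotheses. Throughout, $Z$ is a standard real Gaussian variable and $\mu(\alpha)=E[|Z|^\alpha]$.

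\section{Relation between GPI and subordination}\label{sec2}

\subsection{A kernel inequality}

For $\varphi=0$ and $Q=I$, the next lemma is the central estimate of \cite{OG}. The identities (\ref{ident}) and their proof are taken from there; see also \cite{MO1,MO2}. We repeat the argument because we need a general $Q$ and $\varphi$.

\begin{lem}\label{kernel}
Let $W$ be a standard Gaussian vector in $\R^D$, let $v_1,\dots,v_L\in\R^D$ be unit vectors and let $c_1,\dots,c_L>0$. Put $d_k(x)=c_k/\langle v_k,x\rangle$ and $d=(d_1,\dots,d_L)^T$. If $Q$ is an $L\times L$ correlation matrix and $\varphi:\R^D\to\R$ is convex and Lipschitz, then
\begin{equation}\label{ker}
E\left[e^{\varphi(W)-\frac12d(W)^TQd(W)}\right]\ge e^{-\sum_kc_k}E[e^{\varphi(W)}].
\end{equation}
\end{lem}

\noindent{\bf Proof.}\ \ We may assume that the $v_k$ are linearly independent. Indeed, replace $v_k$ by $(\sqrt{1-\varepsilon}\,v_k,\sqrt\varepsilon\,e_k)\in\R^{D+L}$, keeping $Q$ and $\varphi$. As $\varepsilon\to0$, the integrand converges almost surely and is dominated by $e^{\varphi(W)}$.

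Let $R$ be the Gram matrix of the $v_k$, and put $T(x)=x-\sum_kd_k(x)v_k$. For $b\in\{-1,1\}^L$, let $C_b=\{x:b_k\langle v_k,x\rangle>0\text{ for all }k\}$. Given $y\in\R^D$, the function
$$
x\mapsto\sum_kc_k\log|\langle v_k,x\rangle|-\tfrac12|x-y|^2
$$
is strictly concave on $C_b$, and it tends to $-\infty$ at the boundary and at infinity. Hence $T(x)=y$ has exactly one solution $x_b=x_b(y)$ in $C_b$. Write $d_{b,k}=d_k(x_b)$ and
$$
J_{bb'}=\det\Big(I+\sum_k\frac{d_{b,k}d_{b',k}}{c_k}\,v_kv_k^T\Big).
$$
The Jacobian of $T$ at $x_b$ is $J_{bb}>0$, so $T:C_b\to\R^D$ is a diffeomorphism. Put $w_b=1/J_{bb}$. For $b\ne b'$, the identity $T(x_b)=T(x_{b'})$ says that $x_b-x_{b'}$ lies in the kernel of the matrix defining $J_{bb'}$. Thus $J_{bb'}=0$.

By the Cauchy--Binet formula,
$$
J_{bb'}=\sum_{S\subset\{1,\dots,L\}}\det(R_{SS})\prod_{k\in S}\frac{d_{b,k}d_{b',k}}{c_k}.
$$
Therefore the $2^L\times2^L$ matrix with entries $\sqrt{w_b\det(R_{SS})}\prod_{k\in S}(d_{b,k}/\sqrt{c_k})$ has orthonormal rows, and hence orthonormal columns. The columns with $|S|\le1$ give
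\begin{equation}\label{ident}
\sum_bw_b=1,\qquad\sum_bw_bd_{b,k}=0,\qquad\sum_bw_bd_{b,k}d_{b,l}=c_k\delta_{kl}.
\end{equation}
In particular, $\sum_bw_bx_b=y$. Since $R-Q$ has zero diagonal, we also have $\sum_bw_b\,d(x_b)^T(R-Q)d(x_b)=0$.

Note that $|x|^2=|T(x)|^2+2\sum_kc_k-d(x)^TRd(x)$. Changing variables on each $C_b$, we find that the left side of (\ref{ker}) equals
$$
e^{-\sum_kc_k}E\left[\sum_bw_b\exp\Big(\varphi(x_b)+\tfrac12d(x_b)^T(R-Q)d(x_b)\Big)\right],
$$
where $w_b$ and $x_b$ are evaluated at $y=W$. By Jensen's inequality, applied first to the exponential and then to $\varphi$, the sum is at least $e^{\varphi(W)}$.\qed

\subsection{Convexity of $\Omega_\alpha$}

Define $u(\zeta)=|(1+\zeta)/2|^\alpha$ for $\zeta\in\T$, so that $u(e^{2i\theta})=|\cos\theta|^\alpha$. Let $\bar u$ be the mean of $u$ on $\T$. Then $\bar u\,{\rm Re}\,K_\alpha$ is the Poisson integral of $u$. Since $u$ is H\"older continuous, $K_\alpha$ extends continuously to $\overline\D$.

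\begin{lem}\label{convex}
The function $K_\alpha$ maps $\D$ conformally onto $\Omega_\alpha$. The domain $\Omega_\alpha$ is bounded and convex, lies in $\{{\rm Re}\,w>0\}$, and has $0$ on its boundary.
\end{lem}

\noindent{\bf Proof.}\ \ Put $p=\alpha/2$. The classical formula for the Fourier coefficients of $|\cos\theta|^\alpha$ gives
$$
K_\alpha(w)=1+2\sum_{k\ge1}b_kw^k,\qquad b_k=\frac{\Gamma(1+p)^2}{\Gamma(1+p+k)\Gamma(1+p-k)}.
$$
Since $b_0=1$ and $(p+1+k)b_{k+1}=(p-k)b_k$, we get
\begin{equation}\label{ode}
wK_\alpha'(w)=p\left(1-\frac{1-w}{1+w}K_\alpha(w)\right).
\end{equation}
It follows that $K_\alpha$ extends analytically across $\T\setminus\{-1\}$.

Write $K_\alpha(e^{2i\theta})=x(\theta)+iy(\theta)$ for $|\theta|\le\pi/2$. Then $x=(\cos\theta)^\alpha/\bar u$, the function $y$ is odd, and $y(0)=y(\pi/2)=0$. For $0<\theta<\pi/2$, (\ref{ode}) becomes
$$
x'=-\alpha x\tan\theta,\qquad y'=\alpha-\alpha y\tan\theta.
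$$
Hence
$$
\frac{dy}{dx}=\frac{y-\cot\theta}{x},\qquad\frac{d}{d\theta}\left(\frac{dy}{dx}\right)=\frac{1}{x\sin^2\theta}>0.
$$
As $x$ decreases from $1/\bar u$ to $0$ on $[0,\pi/2]$, this arc is the graph of a strictly concave function on $[0,1/\bar u]$ that vanishes at both endpoints. Together with its mirror image, it bounds a convex domain. Thus $K_\alpha$ maps $\T$ bijectively onto the boundary of that domain, and the argument principle completes the proof.\qed

\subsection{Subordination $\Rightarrow$ GPI}

For a finite Blaschke product $B$ with $B(0)=0$, define
$$
f_B(\rho e^{i\theta})=\rho^\alpha u\big(B(e^{2i\theta})\big).
$$

\begin{lem}\label{blaschke}
There exist finitely many unit vectors $a_k\in\R^2$ and weights $p_k>0$ with $\sum_kp_k=1$ such that, off the lines $a_k^\perp$,
$$
f_B(z)=|\xi(z)|^{-\alpha},\qquad\text{where}\quad\xi(z)=\sum_k\frac{p_ka_k}{\langle a_k,z\rangle}.
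$$
\end{lem}

\noindent{\bf Proof.}\ \ The rational function $q=(1-B)/(1+B)$ has positive real part in $\D$, is purely imaginary on $\T$ away from its poles, and satisfies $q(0)=1$. Its Herglotz representation is therefore a finite sum
$$
q(w)=\sum_kp_k\frac{1-we^{-2i\theta_k}}{1+we^{-2i\theta_k}},\qquad p_k>0,\quad\sum_kp_k=1.
$$
Thus $q(e^{2i\theta})=-ih(\theta)$ with $h(\theta)=\sum_kp_k\tan(\theta-\theta_k)$. Since $(1+B)/2=1/(1+q)$, we get $f_B(\rho e^{i\theta})=\rho^\alpha(1+h(\theta)^2)^{-\alpha/2}$. On the other hand, with $a_k=e^{i\theta_k}$, we have $\xi(\rho e^{i\theta})=\rho^{-1}e^{i\theta}(1-ih(\theta))$.\qed

\vskip 0.3cm
\noindent{\bf Proof of Theorem \ref{crit}.}\ \ The function $\varphi$ is an increasing limit of maxima of finitely many affine functions. By monotone convergence, we may assume that it is Lipschitz. Realize all the vectors as lin images of a single standard Gaussian vector $W$, with $G_j=P_jW$ and $P_jP_j^T=I$.

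\emph{Step 1: Blaschke products.} Suppose that $f_j=f_{B_j}=|\xi_j|^{-\alpha_j}$, with data $(a_{jk},p_{jk})$ as in Lemma \ref{blaschke}. Fix $t_1,\dots,t_n>0$. Apply Lemma \ref{kernel} with
$$
v_{jk}=P_j^Ta_{jk},\qquad c_{jk}=t_jp_{jk},\qquad Q_{jk,j'k'}=\delta_{jj'}\langle a_{jk},a_{j'k'}\rangle.
$$
Then $d^TQd=\sum_jt_j^2|\xi_j(G_j)|^2$, so
\begin{equation}\label{step1}
E\left[e^{\varphi(X_0)}\prod_je^{-t_j^2|\xi_j(G_j)|^2/2}\right]\ge E[e^{\varphi(X_0)}]\prod_je^{-t_j}.
\end{equation}
With $\kappa_\alpha=2^{1-\alpha/2}/\Gamma(\alpha/2)$, we have
$$
\kappa_\alpha\int_0^\infty t^{\alpha-1}e^{-t^2r^2/2}dt=r^{-\alpha},\qquad
\kappa_\alpha\int_0^\infty t^{\alpha-1}e^{-t}dt=\mu(\alpha).
$$
Integrating (\ref{step1}) against $\prod_j\kappa_{\alpha_j}t_j^{\alpha_j-1}dt_j$ gives
\begin{equation}\label{atoms}
E\left[e^{\varphi(X_0)}\prod_jf_{B_j}(G_j)\right]\ge E[e^{\varphi(X_0)}]\prod_j\mu(\alpha_j).
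\end{equation}
By multilinearity, (\ref{atoms}) remains true when each $f_{B_j}$ is replaced by a convex combination of such functions.

\emph{Step 2: approximation.} Let $f$ be $\alpha$-subordinate, and scale it so that $\bar f=\bar u$. For a standard Gaussian vector $G$ in $\R^2$, we then have $E[f(G)]=\bar u\,E[|G|^\alpha]=\mu(\alpha)$. Define $g$ on $\T$ by $g(e^{2i\theta})=f(e^{i\theta})$.

By Lemma \ref{convex}, $\omega=K_\alpha^{-1}\circ F_f$ is a holomorphic self-map of $\D$ with $\omega(0)=0$. Carath\'eodory's theorem \cite[Theorem I.2.1]{Gar}, applied to $\omega(w)/w$, gives finite Blaschke products $B_m$ with $B_m(0)=0$ that converge to $\omega$ pointwise in $\D$. The Poisson integral of $u\circ B_m$ is $\bar u\,{\rm Re}\,K_\alpha\circ B_m$. It converges pointwise to $\bar u\,{\rm Re}\,F_f$, which is the Poisson integral of $g$. Since $0\le u\circ B_m\le1$, it follows that $u\circ B_m\to g$ weakly in $L^2(\T)$.

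By Mazur's lemma, a sequence of convex combinations of the $u\circ B_m$ converges to $g$ in $L^2(\T)$, and a subsequence converges almost everywhere. The corresponding convex combinations of the $f_{B_m}$ converge to $f$ almost everywhere in $\R^2$ and are bounded by $|z|^\alpha$.

Carry out this approximation for each $f_j$. Each $G_j$ has a density, and $e^{\varphi(X_0)}\prod_j|G_j|^{\alpha_j}$ is integrable. Hence (\ref{SGPI}) follows from (\ref{atoms}) by dominated convergence.\qed

\section{Proof of Theorem \ref{main}}\label{sec3}

\subsection{Comparison with chords}

If $\ell$ is a nonzero linear form, then $F_{|\ell|^\alpha}(w)=K_\alpha(\zeta w)$ for some $\zeta\in\T$. Thus $|\ell|^\alpha$ is $\alpha$-subordinate. For norms we have the following strict version. Its proof uses the familiar device of comparing two functions whose difference changes sign exactly where the weight does.

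\begin{pro}\label{chord}
Let $N$ be a norm on $\R^2$ and let $\alpha>0$. Then $F_{N^\alpha}$ extends continuously to $\overline\D$, and $F_{N^\alpha}(\overline\D)\subset\Omega_\alpha$.
\end{pro}

\noindent{\bf Proof.}\ \ Regard even homogeneous functions as $\pi$-periodic functions of $\theta$. For a H\"older continuous $\pi$-periodic function $g$, let
$$
\tilde g(\theta_0)=\frac1\pi\int_{\theta_0}^{\theta_0+\pi}\big(g(\theta)-g(\theta_0)\big)\cot(\theta_0-\theta)\,d\theta
$$
be the conjugate function. If $g\ge0$ and $g\not\equiv0$, then $F_g$ is continuous on $\overline\D$ and $\bar gF_g(e^{2i\theta_0})=g(\theta_0)+i\tilde g(\theta_0)$; see \cite[Chapter III]{Gar}.

Fix $\theta_0$ and $(a,b)\in\R^2\setminus\{0\}$. Put
$$
H=\max\{a\,{\rm Re}\,w+b\,{\rm Im}\,w:w\in\overline{\Omega_\alpha}\},\qquad
\Lambda(g)=ag(\theta_0)+b\tilde g(\theta_0)-H\bar g.
$$
The functional $\Lambda$ is linear, and $\Lambda(|\ell|^\alpha)\le0$ for every linear form $\ell$. We claim that
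\begin{equation}\label{claim}
\Lambda(N^\alpha)<0.
\end{equation}

Let $z_0=e^{i\theta_0}/N(e^{i\theta_0})$. If $|\ell(z_0)|=1$, then $\Delta=N^\alpha-|\ell|^\alpha$ vanishes at $\theta_0$, and
\begin{equation}\label{weight}
\Lambda(N^\alpha)\le\Lambda(\Delta)=\frac1\pi\int_{\theta_0}^{\theta_0+\pi}\Delta(\theta)k(\theta)\,d\theta,
\end{equation}
where $k(\theta)=-b\cot(\theta-\theta_0)-H$. Moreover, $\Delta>0$ near the direction in which $\ell$ vanishes. So (\ref{claim}) follows whenever $k\ne0$ almost everywhere and $\ell$ can be chosen with $\Delta k\le0$.

\emph{Case $b\ne0$.} The weight $k$ is strictly monotone on $(\theta_0,\theta_0+\pi)$ and has exactly one zero $\theta_1$ there. Put $z_1=e^{i\theta_1}/N(e^{i\theta_1})$. For suitable $\lambda,\nu>0$ depending on $\theta$,
$$
e^{i\theta}=\begin{cases}
\nu z_1+\lambda z_0,&\theta_0<\theta<\theta_1,\\
\nu z_1-\lambda z_0,&\theta_1<\theta<\theta_0+\pi.
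\end{cases}
$$
On both arcs, the triangle inequality gives
\begin{equation}\label{tri}
|\nu-\lambda|\le N(e^{i\theta})\le\nu+\lambda.
\end{equation}
If $b<0$, then $k>0$ on the first arc and $k<0$ on the second. Take $\ell(z_0)=\ell(z_1)=1$. Then $|\ell|=\nu+\lambda$ on the first arc and $|\ell|=|\nu-\lambda|$ on the second, so $\Delta k\le0$ by (\ref{tri}). If $b>0$, the signs of $k$ are reversed, and the same argument applies with $\ell(z_0)=-1$ and $\ell(z_1)=1$.

\emph{Case $b=0$, $a>0$.} Here $k=-H<0$. Take a supporting functional $\ell$ at $z_0$, so that $\ell(z_0)=1$ and $|\ell|\le N$. Then $\Delta\ge0$.

\emph{Case $b=0$, $a<0$.} By Lemma \ref{convex}, $H=0$. Hence $\Lambda(N^\alpha)=aN(e^{i\theta_0})^\alpha<0$.

This proves (\ref{claim}). Since $\theta_0$ is arbitrary, $a\,{\rm Re}\,F_{N^\alpha}+b\,{\rm Im}\,F_{N^\alpha}<H$ on $\T$, and hence on $\overline\D$ by the maximum principle. By Lemma \ref{convex}, $\Omega_\alpha$ is the intersection of these open half-planes over all $(a,b)$.\qed

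\subsection{The inequality and the equality case}

Write $X_j=A_jG_j$, where the $G_j$ are jointly Gaussian and each is standard in $\R^2$. When the covariance of $X_j$ has rank one, this is done by adjoining an independent coordinate. Put $N_j(z)=\|A_jz\|_j$. Then $N_j$ is either a norm or the absolute value of a nonzero linear form. In both cases $N_j^{\alpha_j}$ is $\alpha_j$-subordinate, so (\ref{GPI}) follows from Theorem \ref{crit} with $\varphi=0$.

Independence clearly gives equality. Conversely, suppose that equality holds, and let $J$ be the set of indices for which $N_j$ is a norm. For $j\in J$, write $f_j=N_j^{\alpha_j}$. By Proposition \ref{chord}, $F_{f_j}(\overline\D)$ is a compact subset of $\Omega_{\alpha_j}$. Hence there is $\delta\in(0,1)$ such that $(F_{f_j}-\delta)/(1-\delta)$ maps $\overline\D$ into $\Omega_{\alpha_j}$ for all $j\in J$. This means that
$$
f_j(z)=\delta\bar f_j|z|^{\alpha_j}+g_j(z),\qquad j\in J,
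$$
where $g_j$ is $\alpha_j$-subordinate. (It is non-negative because $\Omega_{\alpha_j}$ lies in the right half-plane.) The function $|z|^{\alpha_j}$ is also $\alpha_j$-subordinate, since its transform is the constant $1=K_{\alpha_j}(0)$.

Expand both sides of (\ref{GPI}) using these decompositions. Theorem \ref{crit} applies to every term, so equality holds in every term. In particular, it holds when $N_j(z)$ is replaced by $|z|$ for all $j\in J$.

Now $|z|^{\alpha_j}$ is a positive multiple of $\int_0^\pi|\langle e^{i\theta},z\rangle|^{\alpha_j}d\theta$. Consider the scalar variables $\langle e^{i\theta_j},G_j\rangle$ for $j\in J$, together with the linear forms in $G_j$ defining $N_j$ for $j\notin J$. Their deficit in (\ref{scalar}) is non-negative, is continuous in $(\theta_j)_{j\in J}$, and has integral zero. It therefore vanishes identically. By the equality case of (\ref{scalar}) \cite[Theorem 1]{OG}, these variables are independent for every choice of the angles. Thus all cross-covariances of $X_1,\dots,X_n$ vanish.\qed

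\section{Proof of Theorem \ref{mono}}\label{sec4}

\subsection{A perturbation of three equiangular lines}

For small $\delta\ge0$, put
$$
(a_1,a_2,a_3)=(1+\delta,1,1),\qquad A=3+\delta,\qquad\beta=\frac\pi3+\frac{\tau\delta}{\sqrt3},\qquad\tau=0.24.
$$
Let $(\theta_1,\theta_2,\theta_3)=(0,\beta,-\beta)$ and $v_j=e^{i\theta_j}\in\R^2$. Consider the $\pi$-periodic functions
$$
\psi_\delta(\theta)=\sum_{j=1}^3a_j\log|\cos(\theta-\theta_j)|,\qquad
S_\delta(\theta)=\sum_{j=1}^3\frac{a_j^2}{\cos^2(\theta-\theta_j)}-A^2.
$$
For $\delta=0$, we have $\psi_0=\log|\cos3\theta|-\log4$ and $S_0=-\psi_0''-9=9\tan^23\theta$.

Modulo $\pi$, the function $\psi_\delta$ has exactly three local maxima, because it is strictly concave between its three singularities. For $\delta=0$ they are $0$ and $\pm\pi/3$. They are non-degenerate, so they move by $O(\delta)$. Both $\psi_0'$ and $S_0'$ vanish at these points. Differentiating in $\delta$ therefore gives the following values at the local maxima, up to errors $O(\delta^2)$:
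$$
\begin{array}{l|c|c}
&\psi_\delta+\log4&S_\delta\\ \hline
\text{near }0&-2\tau\delta&(16\tau-4)\delta\\
\text{near }\pm\pi/3&(\tau-\log2)\delta&(2-8\tau)\delta
\end{array}
$$
Since $\frac13\log2<\tau<\frac14$, for small $\delta>0$ the global maximum of $\psi_\delta$ is attained near $\pm\pi/3$, and $S_\delta>0$ there.

Fix such a rational $\delta$. We have found a unit vector $x\in\R^2$ that maximizes $\sum_ja_j\log|\langle v_j,x\rangle|$ and satisfies
\begin{equation}\label{bad}
c:=\frac1{A^2}\sum_{j=1}^3\frac{a_j^2}{\langle v_j,x\rangle^2}>1.
\end{equation}
In particular, the vector provided by the weighted strong polarization inequality of \cite{GOP} cannot always be taken to be a maximizer of the weighted product.

\subsection{Passage to moments}

Let $R_0$ be the Gram matrix of $v_1,v_2,v_3$, and let $R_\varepsilon=(1-\varepsilon)R_0+\varepsilon I$. This is the Gram matrix of the vectors $v_j^\varepsilon=(\sqrt{1-\varepsilon}\,v_j,\sqrt\varepsilon\,e_j)\in\R^5$. Define
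$$
M(\varepsilon)=\max_{y\in\R^5,\,|y|=1}\sum_{j=1}^3a_j\log|\langle v_j^\varepsilon,y\rangle|.
$$
Put $\eta_j=a_j/(A\langle v_j,x\rangle)$, so that $|\eta|^2=c$. For the unit vector $y=(\sqrt{1-\varepsilon c}\,x,\sqrt\varepsilon\,\eta)$, we have
$$
\langle v_j^\varepsilon,y\rangle=\sqrt{(1-\varepsilon)(1-\varepsilon c)}\,\langle v_j,x\rangle+\varepsilon\eta_j.
$$
Hence
$$
M(\varepsilon)\ge M(0)+\tfrac12A(c-1)\varepsilon+O(\varepsilon^2).
$$
By (\ref{bad}), we can fix $\varepsilon\in(0,1)$ with $M(\varepsilon)>M(0)$.

Let $\Pi_\lambda(\varepsilon)=E[\prod_j|\langle v_j^\varepsilon,W\rangle|^{\lambda a_j}]$, where $W$ is standard Gaussian in $\R^5$. In polar coordinates, the radial factor $E[|W|^{\lambda A}]$ does not depend on $\varepsilon$. Since $L^\lambda$-norms on the sphere converge to the maximum norm,
$$
\lim_{\lambda\to\infty}\frac1\lambda\log\frac{\Pi_\lambda(\varepsilon)}{\Pi_\lambda(0)}=M(\varepsilon)-M(0)>0.
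$$
Choose $\lambda$ large such that each $\lambda a_j$ is an even integer $2m_j$. Then $\Pi_\lambda(\varepsilon)>\Pi_\lambda(0)$. By continuity, $\Pi_\lambda(\varepsilon)>\Pi_\lambda(\varepsilon')$ for some $\varepsilon'\in(0,\varepsilon)$. The theorem follows with $R=R_{\varepsilon'}$ and $s=(1-\varepsilon)/(1-\varepsilon')$.\qed

\section{Concluding remarks}\label{sec5}

{\bf Remark 1}\ \ Theorems \ref{main} and \ref{crit} have consequences in higher dimensions. By Tonelli's theorem, (\ref{GPI}) holds whenever
$$
\|x\|_j^{\alpha_j}=\int N_{j,t}(x)^{\alpha_j}\,\nu_j(dt),
$$
where $\nu_j$ is a positive measure and each $N_{j,t}$ is a seminorm whose kernel has codimension at most two.

Arbitrary norms may also be included in exponential form. Let $Y_1,\dots,Y_k$ be centered, jointly Gaussian with the $X_j$ of Theorem \ref{main}, and take values in any finite-dimensional real normed spaces. Then for $\lambda_1,\dots,\lambda_k\ge0$,
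$$
E\left[\prod_{i=1}^ke^{\lambda_i\|Y_i\|}\prod_{j=1}^n\|X_j\|_j^{\alpha_j}\right]\ge\prod_{i=1}^kE[e^{\lambda_i\|Y_i\|}]\prod_{j=1}^nE[\|X_j\|_j^{\alpha_j}].
$$
To see this, apply (\ref{SGPI}) with $\varphi=\sum_i\lambda_i\|Y_i\|$. Then split $E[e^\varphi]$ one factor at a time, using the positive correlation of even convex functions given by \cite{Royen}.

\vskip 0.5cm
\noindent{\bf Remark 2}\ \ Neither convexity nor homogeneity can be dropped from Theorem \ref{main}.

If $U,V$ are standard Gaussian variables with correlation $\rho\in(\frac12,1)$, then
$$
{\rm Cov}\big(U^2V^2,(U-V)^2\big)=4(1-\rho)^2(1-2\rho)<0.
$$
So a norm cannot be replaced by the homogeneous function $|uv|^{1/2}$. The failure of such block inequalities was already observed by Russell and Sun.

Next, let $G$ be standard Gaussian in $\R^2$, and let $X_j=\langle e^{ij\pi/3},G\rangle$ for $j=1,2,3$. Since $\min_j|X_j|\le|G|/2$, as $t\to\infty$ we have
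$$
E\left[\prod_{j=1}^3(|X_j|-t)_+\right]\le e^{-2t^2+o(t^2)},\qquad\prod_{j=1}^3E[(|X_j|-t)_+]=e^{-\frac32t^2+o(t^2)}.
$$
So a norm cannot be replaced by a general non-negative even convex function.

\vskip 0.5cm
\noindent{\bf Remark 3}\ \ We expect that the restriction on the dimension is unnecessary.

\begin{con}\label{conj}
The inequality (\ref{GPI}) holds for centered, jointly Gaussian vectors with values in arbitrary finite-dimensional real normed spaces.
\end{con}

The case $n=2$ follows from \cite{Royen}. Lemma \ref{kernel} and Step 1 of the proof of Theorem \ref{crit} work in every dimension. The plane is needed to represent a norm by the functions $|\xi|^{-\alpha}$, and we have no substitute for this step in higher dimensions. By Theorem \ref{mono}, the conjecture cannot be proved by showing that the product moment decreases as all cross-covariances are scaled down to zero.

\end{document}
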